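\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Triangles in derangement graphs]{A short proof that derangement graphs contain triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meagher, Razafimahatratra and Spiga proved that the derangement graph of a finite transitive group of degree at least $3$ contains a triangle. We give a short proof, which needs no computer, no O'Nan-Scott theorem and no earlier result on normal coverings or elusive groups.

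The Classification of the Finite Simple Groups is still used, but only once, through a theorem of Liebeck, Praeger and Saxl on the orders of subgroups of simple groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Erd\H{o}s-Ko-Rado theorem~\cite{EKR} says that, when $2k\le n$, a family of pairwise intersecting $k$-subsets of an $n$-set has at most $\binom{n-1}{k-1}$ members. The same question can be asked of a finite transitive group $G\le\Sym(\Omega)$. Here a subset of $G$ is \textbf{\textit{intersecting}} if any two of its members agree at some point. Following~\cite{LSP}, the \textbf{\textit{intersection density}} $\rho(G)$ is the largest size of an intersecting subset divided by the order of a point stabilizer.

An element of $G$ fixing no point is a \textbf{\textit{derangement}}. The \textbf{\textit{derangement graph}} $\Gamma_G$ has the elements of $G$ as vertices, with $g$ and $h$ adjacent when $gh^{-1}$ is a derangement. Its cocliques are the intersecting subsets, so its cliques give upper bounds on $\rho(G)$. Our purpose is to give a new proof of the following result.

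\begin{theorem}[{Meagher, Razafimahatratra and Spiga~\cite[Theorem~1.5]{MRS}}]\label{thrm:main}
If $G$ is a finite transitive permutation group of degree $n\ge 3$, then $\Gamma_G$ contains a triangle.
\end{theorem}

\begin{corollary}[\cite{MRS}]\label{cor:bound}
For such a group, $\Gamma_G$ is not bipartite and $\rho(G)\le n/3$.
\end{corollary}

The proof in~\cite{MRS} has two halves. The first excludes bipartite derangement graphs. It uses the O'Nan-Scott theorem, a theorem of Liebeck, Praeger and Saxl~\cite[Corollary~5]{LPS}, several papers on normal $2$-coverings, and tables of maximal subgroups of classical groups. The second treats primitive groups. It uses the O'Nan-Scott theorem again, the classification of $2'$-elusive groups~\cite{BG}, the classification of subgroups of prime power index in simple groups~\cite{Gur}, and Zsigmondy's theorem. Both halves involve computer calculations.

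The first half can be replaced by a citation, either of Saxl's work on Kronecker classes~\cite{Saxl} or of the recent theorem of Anzanello and Eberhard on groups with two orbits~\cite{AE}. Both depend on the Classification, the latter through the classification of normal $2$-coverings of simple groups, and the second half is still needed. Cazzola, Gogniat and Spiga~\cite{CGS} have determined the transitive groups with no clique of size $4$, by a longer argument that uses the O'Nan-Scott theorem and~\cite{Saxl}.

We obtain both halves together from one statement about simple groups.

\begin{proposition}\label{prop:simple}
Let $T$ be a finite non-abelian simple group, let $U$ be a proper subgroup of $T$ and let $\sigma\in\Aut(T)$. Then there exist $x,y\in T$ such that none of $x$, $y$ and $xy$ lies in a $T$-conjugate of $U$ or of $U^\sigma$.
\end{proposition}

The passage from Proposition~\ref{prop:simple} to Theorem~\ref{thrm:main} is elementary. We induct on a minimal normal subgroup $N$ and use maximal subgroups of $N$, instead of making $G$ primitive or biprimitive; this is what removes the O'Nan-Scott theorem. For the proposition we keep just one of the deep results above, namely~\cite[Corollary~5]{LPS}. It concerns only the primes dividing the order of a subgroup, and says nothing about conjugacy classes or derangements. Apart from it, we use standard facts on classical groups and a few element and centralizer orders from the Atlas~\cite{Atlas}. Since~\cite{LPS} depends on the Classification, so does our proof.

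Several ingredients are not new. The triangles $\{1,x,x^2\}$ and $\{1,g,hg\}$ appear in~\cite{MRS}. So does the device of multiplying derangements taken from two kernels, in a reduction adapted there from Garonzi and Lucchini~\cite{GL}. Similar inductions on orbits of normal subgroups or on transitive subgroups occur in~\cite{AE,CGS}. Finding derangements by counting classes of cyclic subgroups is a standard method, see~\cite{BG2}, and the results of~\cite{LPS} are also used to find cliques in~\cite{FPS}. Proposition~\ref{prop:simple} is a relative of~\cite[Proposition~2]{Saxl}, which gives a single element outside all $\Aut(T)$-conjugates of $U$; we do not use that result.

Section~\ref{sec:basic} collects a few elementary facts. Proposition~\ref{prop:simple} is proved in Section~\ref{sec:simple}, and Theorem~\ref{thrm:main} and its corollary in Section~\ref{sec:triangles}. Section~\ref{sec:future} records the question that remains open.

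\section{Basic Results on Derangements}\label{sec:basic}

All groups are finite and act on the right. If $x$, $y$ and $xy$ are derangements of $G$, then $\{1,y,xy\}$ is a triangle of $\Gamma_G$. Conversely, every triangle is a right translate of one of this form.

\begin{lemma}\label{l:basic}
Let $G$ act transitively on a set $\Omega$ with $|\Omega|\ge 2$.
\begin{enumerate}
\item\label{b1} (Jordan) Some element of $G$ is a derangement.
\item\label{b2} The orbits of a normal subgroup $N$ are permuted transitively by $G$. If the action is primitive, then $N$ acts either trivially or transitively.
\item\label{b3} A non-identity permutation of $\Omega$ commuting with $G$ is a derangement.
\end{enumerate}
\end{lemma}
\begin{proof}
The average number of fixed points of an element of $G$ is $1$, and the identity has more; this gives~\eqref{b1}. Part~\eqref{b2} follows from $(\omega^N)^g=(\omega^g)^N$. In~\eqref{b3}, the set of fixed points is a proper $G$-invariant subset, so it is empty.
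\end{proof}

\section{Simple Groups}\label{sec:simple}

This section contains the proof of Proposition~\ref{prop:simple}. Enlarging $U$, we assume that it is maximal in $T$. We put
\[
X:=\bigcup_{t\in T}U^t\ \cup\ \bigcup_{t\in T}(U^\sigma)^t,
\]
and we look for $x$ and $y$ with $x,y,xy\notin X$.

\subsection{Background}

We quote~\cite[Corollary~5 and Table~10.7]{LPS} for maximal subgroups. This special case is also printed in~\cite[Theorem~2.1]{BC}.

\begin{theorem}[Liebeck, Praeger and Saxl]\label{thrm:LPS}
Let $U$ be a maximal subgroup of a non-abelian simple group $T$, and suppose that every prime dividing $|T|$ divides $|U|$. Then, up to isomorphism, one of the following holds.
\begin{enumerate}
\item[(a)] $T=\Alt(c)$ and $U$ is the stabilizer of a $k$-subset with $1\le k\le c/2$, or $T=\Alt(6)$ and $U\cong\Alt(5)$.
\item[(b)] $T=\Omega_{2m+1}(q)$ and $U$ is the stabilizer of a non-degenerate hyperplane of minus type. Here either $m\ge 4$ is even, or $m=2$ and $q\ge5$ is odd.
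\item[(c)] $T=\POm_{2m}^+(q)$, with $m\ge 6$ even, and $U$ is the stabilizer of a non-singular $1$-space.
\item[(d)] $T=\Sp_4(q)$, with $q\ge4$ even, and $U\cong\SL_2(q^2).2$.
\item[(e)] $T=\POm_8^+(q)$, and either $U\cong\Omega_7(q)$, or $q=2$ and $U$ is isomorphic to $2^6{:}\Alt(8)$ or to $\Alt(9)$.
\item[(f)] $(T,U)$ is in Table~$\ref{table}$.
\end{enumerate}
\end{theorem}

We have regrouped the families using two standard isomorphisms. For $q$ even, $\Sp_{2m}(q)\cong\Omega_{2m+1}(q)$, and $\mathrm{O}^-_{2m}(q)$ corresponds to a hyperplane stabilizer as in~(b). For $q$ odd, $\PSp_4(q)\cong\Omega_5(q)$, and the normalizer of $\PSp_2(q^2)$ corresponds to such a stabilizer; the case $q=3$ is the pair $(\PSU_4(2),\Sym(6))$ in the table. The column headed $e$ is our addition and is used in Section~\ref{sec:small}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c||l|l|c|}
\hline
$T$ & $U$ & $e$ & $T$ & $U$ & $e$\\ \hline
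$\PSL_6(2)$ & $2^5{:}\PSL_5(2)$ & $9$ & $M_{11}$, $M_{12}$ & $\PSL_2(11)$ & $8$\\
$\PSU_4(2)$ & $2^4{:}\Alt(5)$, $\Sym(6)$ & $9$ & $\PSU_3(3)$ & $\PSL_2(7)$ & $12$\\
$\PSU_4(3)$ & $\PSL_3(4)$, $\Alt(7)$ & $9$ & $HS$ & $M_{22}$ & $15$\\
$\PSU_5(2)$ & $\PSL_2(11)$ & $9$ & ${}^2F_4(2)'$ & $\PSL_2(25)$ & $16$\\
$\PSU_6(2)$, $McL$ & $M_{22}$ & $9$ & $M_{24}$ & $M_{23}$ & $21$\\
$\Sp_6(2)$ & $\Sym(8)$ & $9$ & $\PSp_4(7)$ & $\Alt(7)$ & $25$\\
$G_2(3)$ & $\PSL_2(13)$ & $9$ & $\PSU_3(5)$ & $\Alt(7)$ & --\\
$Co_2$, $Co_3$ & $M_{23}$ & $9$ & $M_{12}$ & $M_{11}$ & --\\ \hline
\end{tabular}
\medskip
\caption{The pairs in Theorem~\ref{thrm:LPS}(f)}\label{table}
\end{table}

\subsection{Preliminary reductions}

\begin{lemma}\label{l:criteria}
Each of the following gives $x$ and $y$ with $x,y,xy\notin X$.
\begin{enumerate}
\item\label{c1} Some $x\in T$ has $x^2\notin X$. This holds if some element of odd order is not in $X$.
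\item\label{c2} For some odd integer $r$, the group $U$ has exactly one conjugacy class of cyclic subgroups of order $r$, while $T$ has either three such classes or more, or two elements of order $r$ whose centralizers have different orders.
\item\label{c3} Some prime $p$ divides $|T|$ but not $|U|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $X$ is a union of subgroups, so it is closed under taking powers. In~\eqref{c1}, we therefore have $x\notin X$ and we take $y=x$. An element of odd order is a power of its square, which gives the second sentence.

In~\eqref{c2}, let $C\le U$ be cyclic of order $r$. An element of order $r$ in $X$ generates a $T$-conjugate of $C$ or of $C^\sigma$, and these two subgroups have centralizers of the same order. Hence some element of order $r$ is not in $X$, and~\eqref{c1} applies.

In~\eqref{c3}, no non-identity $p$-element is in $X$. If $p$ is odd, use~\eqref{c1}. If $p=2$, then $4$ divides $|T|$, since otherwise the regular representation of $T$ would contain an odd permutation. Choose non-identity $x$ and $y$ in a subgroup of order $4$ with $xy\ne1$.
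\end{proof}

By Lemma~\ref{l:criteria}\eqref{c3}, it suffices to consider cases (a)--(f) of Theorem~\ref{thrm:LPS}.

\subsection{Case (a): alternating groups}

If $c=6$, then $U\cong\Alt(5)$ because $5$ divides $|U|$. So $X$ has no element of order $4$, and we take
\[
x=(1,2,3,4)(5,6),\qquad y=(1,2,5,3)(4,6),\qquad xy=(1,5,4,2)(3,6).
\]

If $c\ne 6$, then $\Aut(T)=\Sym(c)$, so each element of $X$ stabilizes a $k$-subset. For $c$ odd, let $x$ be a $c$-cycle. For $c$ even, let $x$ have cycle type $(1,c-1)$ if $k>1$, and $(3,c-3)$ if $k=1$. Then $x$ has odd order and stabilizes no $k$-subset, so Lemma~\ref{l:criteria}\eqref{c1} applies.

\subsection{Cases (b) and (c): hyperplane stabilizers}\label{sec:hyper}

Let $V$ be the orthogonal module for $T$. In these cases every automorphism of $T$ is induced by a semilinear similarity of $V$; see~\cite[Chapter~2]{KL}. So each element of $X$ stabilizes a hyperplane: one of minus type in~(b), and the perpendicular space of a $1$-space in~(c).

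Choose a non-degenerate subspace $V_0=W\oplus W'$, where $W$ and $W'$ are totally singular of dimension $m$. Let $\SL(W)$ act dually on $W'$ and trivially on $V_0^\perp$. Since $\SL(W)$ is perfect, this embeds it in $\Omega(V)$. Identify $W$ with $\F_{q^m}$, and let $x\in\SL(W)$ be multiplication by an element $\lambda$ of order $(q^m-1)/(q-1)$. This order does not divide $2(q-1)$: it is too large when $m\ge4$, and it equals $q+1\ge 6$ when $m=2$. Therefore $\lambda^2\notin\F_q$, and $x^2$ has no eigenvalue in $\F_q$ on $V_0$.

Let $Y$ be an $x^2$-invariant hyperplane of $V$. Then $V_0\le Y$, for otherwise $V_0/(V_0\cap Y)$ would give such an eigenvalue. In~(c) this is impossible, as $V_0=V$. In~(b) it forces $Y=V_0$, which has plus type. Thus the image of $x^2$ in $T$ is not in $X$, and Lemma~\ref{l:criteria}\eqref{c1} applies.

\subsection{Cases (d) and (e): graph automorphisms}

Here $\sigma$ need not respect the geometry, so we use Lemma~\ref{l:criteria}\eqref{c2}.

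In~(d), put $r:=q+1$, which is odd and at least $5$. Every cyclic subgroup of order $r$ in $U$ lies in $\SL_2(q^2)$ and is conjugate into its cyclic group of diagonal matrices. So $U$ has one class of these subgroups. Take $b\in\SL_2(q)$ of order $r$. The elements
\[
(b,b),\quad (b,1),\quad (b,b^2)
\]
of $\SL_2(q)\times\SL_2(q)\le T$ have order $r$, and they have $2$, $3$ and $4$ distinct eigenvalues, respectively. They therefore generate pairwise non-conjugate subgroups.

In~(e), let $r$ be an odd prime dividing $q^2+1$; there is one because $q^2+1>2$ is not divisible by $4$. Then $q$ has order $4$ modulo $r$. We have
\[
|\Omega_7(q)|=q^9(q^2-1)(q^4-1)(q^6-1)/\gcd(2,q-1),
\]
so the subgroup $\Omega_4^-(q)\cong\PSL_2(q^2)$ contains a Sylow $r$-subgroup of $\Omega_7(q)$, and this is cyclic. When $q=2$ we have $r=5$, and the other two choices for $U$ have Sylow $5$-subgroups of order $5$. So $U$ has one class of subgroups of order $r$.

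The totally singular $4$-spaces of the natural module $V$ form two $\Omega(V)$-orbits, and two of them lie in the same orbit exactly when their intersection has even dimension; see~\cite[Section~2.5]{KL}. Given such a space $W$, embed $\SL(W)$ in $\Omega(V)$ as in Section~\ref{sec:hyper}, and let $C_W\le\SL(W)$ have order $r$. Then $C_W$ is irreducible on $W$ and fixes no non-zero vector of $V$. Any other $C_W$-invariant totally singular $4$-space meets $W$ in $0$, and so lies in the orbit of $W$. Hence, choosing $W$ from each of the two orbits, we get two non-conjugate subgroups of order $r$. A third class is found in the stabilizer $\Omega_7(q)$ of a non-singular vector. The centre of $\Omega(V)$ has order at most $2$, so these three classes remain distinct in $T$.

\subsection{Case (f): conclusive analysis}\label{sec:small}

Whenever Table~\ref{table} shows an integer $e$, the group $T$ has an element $x$ of order $e$, while $U$ has no element of order $e/\gcd(2,e)$. Thus $x^2\notin X$ and Lemma~\ref{l:criteria}\eqref{c1} applies. In the left half of the table, the reason is that the Sylow $3$-subgroups of $U$ have exponent $3$. The elements of order $9$ in $\PSL_6(2)$ come from a Singer cycle, and those of order $25$ in $\PSp_4(7)$ come from $\PSL_2(49)$. All other element orders are listed in~\cite{Atlas}.

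For the last two pairs we use Lemma~\ref{l:criteria}\eqref{c2} and~\cite{Atlas}. The group $\Alt(7)$ has one class of elements of order $5$, while $\PSU_3(5)$ has such elements with centralizers of orders $250$ and $25$. The group $M_{11}$ has one class of elements of order $3$, while $M_{12}$ has such elements with centralizers of orders $54$ and $36$.

Proposition~\ref{prop:simple} is now proved.

\section{Triangles in derangement graphs}\label{sec:triangles}

We need one lemma before proving Theorem~\ref{thrm:main}.

\begin{lemma}\label{l:char}
Let $N$ be a direct product of isomorphic simple groups, let $M$ be a maximal subgroup of $N$ and let $\sigma\in\Aut(N)$. Then some element of $N$ lies in no $N$-conjugate of $M$ or of $M^\sigma$.
\end{lemma}
\begin{proof}
Let $\Delta$ and $\Delta'$ be the sets of right cosets of $M$ and of $M^\sigma$. We need an element that is a derangement on both. The two actions of $N$ are primitive, and if $K$ is the kernel of the first, then $K^\sigma$ is the kernel of the second.

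Suppose $K\ne K^\sigma$. These subgroups have the same order, so neither contains the other. By Lemma~\ref{l:basic}\eqref{b2}, $K^\sigma$ is transitive on $\Delta$ and $K$ is transitive on $\Delta'$. By Jordan's theorem, some $a\in K^\sigma$ is a derangement on $\Delta$ and some $b\in K$ is a derangement on $\Delta'$. The product $ab$ acts as $a$ on $\Delta$ and as $b$ on $\Delta'$, as required.

Suppose $K=K^\sigma$. Then $\sigma$ induces an automorphism of $N/K$, which is again a direct product of isomorphic simple groups. So we may assume that both actions are faithful. If $N$ is non-abelian simple, use Proposition~\ref{prop:simple}. Otherwise, a simple direct factor $S$ of $N$ has a non-identity centralizer in $N$. This centralizer is normal in $N$, and hence transitive on both $\Delta$ and $\Delta'$. By Lemma~\ref{l:basic}\eqref{b3}, any non-identity element of $S$ will do.
\end{proof}

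Now let $G\le\Sym(\Omega)$ be transitive of degree $n\ge3$, and fix $\omega\in\Omega$. We show by induction on $|G|$ that there exist $x,y\in G$ such that $x$, $y$ and $xy$ are derangements. Let $N$ be a minimal normal subgroup of $G$; it is a direct product of isomorphic simple groups.

\subsection{Case 1: $N$ has at least three orbits}

The group induced by $G$ on the set of $N$-orbits is transitive of degree at least $3$, and has order at most $|G/N|$. By induction, there exist $x,y\in G$ such that none of $x$, $y$ and $xy$ stabilizes an $N$-orbit. In particular, none of them fixes a point.

\subsection{Case 2: $N$ has two orbits}

Let $g\in G$ interchange the two orbits. Each has size $n/2>1$, so $N_\omega$ lies in a maximal subgroup $M$ of $N$. The stabilizer in $N$ of any point is $N$-conjugate to $N_\omega$ or to $(N_\omega)^g$. Thus Lemma~\ref{l:char}, with $\sigma$ the conjugation by $g$, gives a derangement $h\in N$. The elements $g$ and $hg$ interchange the two orbits, so they are derangements too. Take $x=h$ and $y=g$.

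\subsection{Case 3: $N$ is transitive}

If $N\ne G$, apply the inductive hypothesis to $N$. If $N=G$, then $G$ is simple. When $G$ is abelian, it is regular of order $n\ge3$ and $\Gamma_G$ is complete. When $G$ is non-abelian, apply Proposition~\ref{prop:simple} with $U=G_\omega$ and $\sigma=1$.

This completes the proof of Theorem~\ref{thrm:main}.

\begin{proof}[Proof of Corollary~$\ref{cor:bound}$]
A graph with a triangle is not bipartite. If $C$ is a triangle of $\Gamma_G$, then the triangles $Cg$, for $g\in G$, cover every vertex three times. An intersecting set $\mathcal{F}$ meets each of them at most once. So $3|\mathcal{F}|\le|G|=n|G_\omega|$.
\end{proof}

\section{Future Work}\label{sec:future}

Apart from its two appeals to Proposition~\ref{prop:simple}, the argument of Section~\ref{sec:triangles} is elementary. A positive answer to the following question would therefore free Theorem~\ref{thrm:main} from the Classification. We have not been able to answer it.

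\begin{question}
Can Proposition~$\ref{prop:simple}$ be proved without the Classification of the Finite Simple Groups?
\end{question}

\begin{thebibliography}{99}

\bibitem{AE} J.~Anzanello, S.~Eberhard, Fixed-point-free elements in two-orbit permutation groups, arXiv:2607.11543 (2026).

\bibitem{BC} T.~C.~Burness, E.~Covato, On the prime graph of simple groups, \textit{Bull. Aust. Math. Soc.} \textbf{91} (2015), 227--240; arXiv:1407.8128.

\bibitem{BG} T.~C.~Burness, M.~Giudici, Permutation groups and derangements of odd prime order, \textit{J. Combin. Theory Ser. A} \textbf{151} (2017), 102--130.

\bibitem{BG2} T.~C.~Burness, M.~Giudici, Locally elusive classical groups, \textit{Israel J. Math.} \textbf{225} (2018), 343--402.

\bibitem{CGS} M.~Cazzola, L.~Gogniat, P.~Spiga, Kronecker classes and cliques in derangement graphs, arXiv:2502.01287 (2025).

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, \textit{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

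\bibitem{EKR} P.~Erd\H{o}s, C.~Ko, R.~Rado, Intersection theorems for systems of finite sets, \textit{Quart. J. Math. Oxford (2)} \textbf{12} (1961), 313--320.

\bibitem{FPS} M.~Fusari, A.~Previtali, P.~Spiga, Cliques in derangement graphs for innately transitive groups, arXiv:2311.05575 (2023).

\bibitem{GL} M.~Garonzi, A.~Lucchini, Covers and normal covers of finite groups, \textit{J. Algebra} \textbf{422} (2015), 148--165.

\bibitem{Gur} R.~M.~Guralnick, Subgroups of prime power index in a simple group, \textit{J. Algebra} \textbf{81} (1983), 304--311.

\bibitem{KL} P.~Kleidman, M.~Liebeck, \textit{The Subgroup Structure of the Finite Classical Groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge University Press, 1990.

\bibitem{LSP} C.~H.~Li, S.~J.~Song, V.~R.~T.~Pantangi, Erd\H{o}s-Ko-Rado problems for permutation groups, preprint (2020).

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger, J.~Saxl, Transitive subgroups of primitive permutation groups, \textit{J. Algebra} \textbf{234} (2000), 291--361.

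\bibitem{MRS} K.~Meagher, A.~S.~Razafimahatratra, P.~Spiga, On triangles in derangement graphs, \textit{J. Combin. Theory Ser. A} \textbf{180} (2021), 105390; arXiv:2009.01086.

\bibitem{Saxl} J.~Saxl, On a question of W.~Jehne concerning covering subgroups of groups and Kronecker classes of fields, \textit{J. London Math. Soc. (2)} \textbf{38} (1988), 243--249.

\end{thebibliography}

\end{document}
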